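\documentclass[a4paper,12pt]{amsart}

\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Uv}{\check{U}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\msh}{\mu\mathrm{sh}}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\scoh}{scoh}
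\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\mf}{mf}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Brieskorn--Pham Milnor fibers as joins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lekili and Ueda
on homological mirror symmetry for Milnor fibers
of Brieskorn--Pham singularities,
by computing microsheaves on Pham's join.
For the wrapped Fukaya category,
the proof also covers polynomials of Calabi--Yau type.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Given $N \ge 2$ integers $p_1, \ldots, p_N \ge 2$, set
\begin{align}
\bfW \coloneqq x_1^{p_1} + \cdots + x_N^{p_N},
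\qquad
\Uv \coloneqq \{ x \in \bC^N \mid \bfW(x) = 1 \}.
\end{align}
The Brieskorn--Pham polynomial $\bfW$ is its own transpose.
It is \emph{of Calabi--Yau type} if $\sum_i 1/p_i = 1$.

\subsection{} \label{sc:conventions}
Categories are linear over an algebraically closed field $\bfk$
of characteristic zero.
Fukaya categories, categories of matrix factorizations,
and quotient categories are closed under cones and summands.
The form $d\bfW$ trivializes the normal bundle of $\Uv$,
and so gives a stable polarization
$T\Uv \oplus \bC \cong \bR^N \otimes \bC$.
This induces the usual grading,
by the residue of $dx_1 \wedge \cdots \wedge dx_N/(\bfW-1)$,
and the trivial background class.
We write $\cW(\Uv)$ for the wrapped Fukaya category,
$\cF(\Uv)$ for the thick subcategory
generated by closed exact Lagrangian branes,
and $\cS(\Uv) \coloneqq \cW(\Uv)/\cF(\Uv)$
for the stable Fukaya category.

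\subsection{}
The mirror is the stack $U \coloneqq [\bfV^{-1}(0)/K]$, where
\begin{align}
\bfV &\coloneqq \bfW - x_0 x_1 \cdots x_N \in \bfk[x_0, \ldots, x_N], \\
K &\coloneqq \{ (t_0, \ldots, t_N) \in \Gm^{N+1} \mid
t_1^{p_1} = \cdots = t_N^{p_N} = t_0 t_1 \cdots t_N \}.
\end{align}
We identify $\scoh U \coloneqq \coh U/\perf U$
with the category $\mf(\bA^{N+1}, K, \bfV)$
of equivariant matrix factorizations \cite{Buc,Orl04}.
Sheaves supported at the origin generate
a thick subcategory $\scoh_0 U$.

\subsection{}
Our aim is a simple proof of the following statements.

\begin{theorem} \label{th:main}
There is an equivalence
\begin{align} \label{eq:wrapped}
\scoh U \simeq \cW(\Uv).
\end{align}
If $\bfW$ is not of Calabi--Yau type,
then it can be chosen to restrict to an equivalence
\begin{align} \label{eq:compact}
\scoh_0 U \simeq \cF(\Uv).
\end{align}
\end{theorem}

\begin{corollary} \label{cr:stable}
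If $\bfW$ is not of Calabi--Yau type
and $H \coloneqq K \cap \{ t_0 = 1 \}$, then
\begin{align} \label{eq:stable}
\mf(\bA^N, H, \bfW - x_1 \cdots x_N) \simeq \cS(\Uv).
\end{align}
If $\bfW = \bfw + x_{n+1}^2 + x_{n+2}^2$
with $\bfw = x_1^{p_1} + \cdots + x_n^{p_n}$ and $n \ge 1$, then
\begin{align} \label{eq:suspension}
\mf(\bA^n, G, \bfw) \simeq \cS(\Uv),
\end{align}
where
$G \coloneqq \{ t \in \Gm^n \mid
t_1^{p_1} = \cdots = t_n^{p_n}, \ t_1 \cdots t_n = 1 \}$.
\end{corollary}

In these cases $\cS(\Uv)$ is known to be the Rabinowitz Fukaya category,
by \cite[Theorem 6.11]{LU22} and \cite[Corollary 1.4]{GGV}.
Thus, as in \cite{LU24},
Corollary \ref{cr:stable} is mirror symmetry for that category.
This identification plays no role in the proofs below.

\subsection{}
The equivalence \eqref{eq:wrapped} was conjectured in \cite{LU22}.
Simple singularities are treated in \cite{LU21},
and curves in \cite{Hab,CCJ}.
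Gammage \cite{Gam} obtained a $\bZ/2\bZ$-graded version
by microlocal methods,
deforming the category of $\Uv \cap (\bC^\times)^N$.

For $\bfW$ not of Calabi--Yau type,
Theorem \ref{th:main} and Corollary \ref{cr:stable}
are due to Lekili and Ueda \cite{LU24}.
They start from the $A_\infty$-algebra
of the Seidel--Sheridan immersed sphere in the pair of pants,
and identify its deformation using Kontsevich formality,
relative Fukaya categories, and a versality theorem.
They then compare the lifts of the sphere with vanishing cycles,
use that these generate $\cF(\Uv)$,
and pass to $\cW(\Uv)$ by Koszul duality.
Their other proof of \eqref{eq:suspension}
combines Koszul duality with \cite{FU}
and the theory of cluster categories.

\subsection{}
The proof given here uses none of these tools,
and computes $\cW(\Uv)$ first.
Let $\Lambda \subset \bC^N$ be the product
of the planar stars $\{ x_i^{p_i} \ge 0 \}$.
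The skeleton of $\Uv$ is the link of the origin in $\Lambda$,
and it is covered by the $N$ open sets $\{ x_i \ne 0 \}$.
Microsheaves on $\Lambda$ are modules over a free dg algebra
with one generator for each monomial $m \ne 1$ in $x_1, \ldots, x_N$.
The cover shows that passing to the link
deletes the generators with $x_1 \cdots x_N \mid m$.
What remains is the endomorphism algebra of a generator of $\scoh U$.

From microlocal theory we need the four facts
stated in Section \ref{sc:facts}.
The deepest is the comparison theorem
of Ganatra, Pardon, and Shende.
Three of them are general,
and the fourth is the description of microsheaves on a star in the plane.

\subsection{}
Several ideas are borrowed.
Pham \cite{Pham} showed that $\Uv$ retracts onto the above link,
which is a join of finite sets.
Matching an open cover of a skeleton
with coordinate subspaces of the mirror
is the method of \cite{Nad,GS},
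and gluing semifree dg categories is that of \cite{Kar,KaL}.
The cobar description of matrix factorizations
is an instance of the curved bar--cobar formalism \cite{Pos,Tu};
we prove the case we need directly.
In one variable the algebra is a form of the internal algebra of \cite{EN}.
Lemma \ref{lm:generation} uses standard arguments,
cf.~\cite{Dyc} for (1) and \cite{Sei} for (2).
The completion of the square in Section \ref{sc:stable}
is taken from \cite{LU24}.

\subsection{}
Section \ref{sc:algebra} contains the algebra.
We prove \eqref{eq:wrapped} in Section \ref{sc:wrapped},
\eqref{eq:compact} in Section \ref{sc:compact},
and Corollary \ref{cr:stable} in Section \ref{sc:stable}.

\section{Matrix factorizations and cobar constructions} \label{sc:algebra}

\subsection{}
Let $\bG$ be the abelian group obtained from $\bZ$
by adjoining $\chi_1, \ldots, \chi_N$
with relations $p_i \chi_i = 2$,
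and let $\bG_i$ be the subgroup generated by $\bZ$ and $\chi_i$.
Unless stated otherwise, everything is $\bG$-graded,
differentials have degree $1$,
and the $\chi_i$ count as even in the sign rule.
We write $\langle X \rangle$ for the thick subcategory
generated by the twists $X(g)$, $g \in \bG$, of an object $X$.

For a dg algebra $A$,
let $\Mod A$ be the derived category of graded right dg $A$-modules,
with compact objects $\perf A = \langle A \rangle$.
Such modules are the same as modules
over a $\bZ$-graded dg category $\underline{A}$.
Its objects are the $g = \sum_i g_i \chi_i$ with $0 \le g_i < p_i$,
and $\hom^j(g, g') = A^{j+g'-g}$.
For $\bG_i$-graded dg algebras $A_i$,
one has
$\underline{A_1 \otimes \cdots \otimes A_N}
= \underline{A_1} \otimes \cdots \otimes \underline{A_N}$,
where $\underline{A_i}$ is formed with $\bG_i$ and has $p_i$ objects.
Hence there is an equivalence
\begin{align} \label{eq:tensor}
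\Mod (A_1 \otimes \cdots \otimes A_N)
\simeq \Mod_{\bG_1} A_1 \otimes \cdots \otimes \Mod_{\bG_N} A_N,
\end{align}
natural in the $A_i$.

\subsection{}
Grade $S \coloneqq \bfk[x_0, \ldots, x_N]$ by $\deg x_i = \chi_i$,
where $\chi_0 \coloneqq 2 - \chi_1 - \cdots - \chi_N$.
A \emph{curved module} is a graded $S$-module
with an endomorphism $\delta$ of degree $1$
such that $\delta^2 = \bfV$.
The even part of $\bG$ is the character group of $K$,
so $K$-equivariant matrix factorizations
are the curved modules which are free of finite rank.
Their morphism complexes are the parts in integer degrees
of the $\bG$-graded complexes $\Hom(X,Y)$ of $S$-linear maps.

The module $\bfk[x_0] = S/(x_1, \ldots, x_N)$ in $\scoh U$
corresponds to the Koszul factorization
(see \cite[Section 2]{Dyc})
\begin{align} \label{eq:Delta}
\Delta \coloneqq S \otimes \textstyle\bigwedge(\theta_1, \ldots, \theta_N),
\qquad
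\delta = \displaystyle\sum_{i=1}^N x_i \frac{\partial}{\partial \theta_i}
- x_0 x_2 \cdots x_N \theta_1
+ \sum_{i=1}^N x_i^{p_i-1} \theta_i,
\end{align}
where $\deg \theta_i = \chi_i - 1$.
Write $X/x_0$ for the cone of $x_0 \colon X(-\chi_0) \to X$.
Then $\Delta/x_0$ corresponds to $\bfk$,
so $\scoh_0 U = \langle \Delta/x_0 \rangle$.
Setting $x_0 = 0$ in \eqref{eq:Delta} gives the object $\Delta_0$
of $\mf(\bA^N, K, \bfW)$ corresponding to $\bfk$.
In statements about this last category we allow $N = 1$.

\begin{lemma} \label{lm:generation}
\begin{enumerate}
\item
One has $\scoh U = \langle \Delta \rangle$
and $\mf(\bA^N, K, \bfW) = \langle \Delta_0 \rangle$.
\item
If $\bfW$ is not of Calabi--Yau type,
then every $X \in \scoh U$ with $\dim \Ext^*(X,X) < \infty$
lies in $\scoh_0 U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)
Differentiating $\delta^2 = \bfV$ shows that
the partial derivatives of $\bfV$ act null-homotopically
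on every matrix factorization.
So does $p_i x_i^{p_i} = x_i \partial_i \bfV - x_0 \partial_0 \bfV$.
Hence in $\scoh U$ every coherent sheaf is a summand
of its tensor product with the Koszul complex
of $x_1^{p_1}, \ldots, x_N^{p_N}$.
The cohomology modules of this complex are finite extensions
of finitely generated graded $\bfk[x_0]$-modules,
and the latter have finite projective resolutions over $\bfk[x_0]$.
The argument for $\bfW$ is the same.

(2)
For $h = p_1 \cdots p_N$,
the degree of $x_0^h$ is the non-zero integer $2h(1 - \sum_i 1/p_i)$.
Thus some power $x_0^r$ vanishes on $X$,
and $X$ is a summand of its cone.
This cone lies in $\langle X/x_0 \rangle$,
which is contained in $\langle \Delta/x_0 \rangle$ by (1).
\end{proof}

\subsection{}
Let $\Omega$ be the free associative algebra
on odd generators $\xi_m$ of degree $1 - \deg m$,
one for each monomial $m \ne 1$ in $x_1, \ldots, x_N$.
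Give it the differential
\begin{align} \label{eq:cobar}
d\xi_m = \bfW_m - \sum_{m'm''=m, \ m', m'' \ne 1} \xi_{m'} \xi_{m''},
\end{align}
where $\bfW_m$ is the coefficient of $m$ in $\bfW$.
In terms of the formal sum $\tau = \sum_m m \otimes \xi_m$,
this reads $d\tau + \tau^2 = \bfW$,
from which $d^2 = 0$ follows.
The \emph{weight} of $\xi_m$ is the ordinary degree $|m|$ of $m$.
The constant term in \eqref{eq:cobar} lowers the weight,
and the other terms preserve it.

For $J \subset [N] \coloneqq \{ 1, \ldots, N \}$,
let $\Omega_J \subset \Omega$ be the dg subalgebra
generated by those $\xi_m$
for which $m$ involves only the $x_j$ with $j \in J$.
The algebra $\Omega_i \coloneqq \Omega_{\{i\}}$ is $\bG_i$-graded.
Let $\Omega_\partial$ be the dg subalgebra
generated by the $\xi_m$ with $x_1 \cdots x_N \nmid m$.

\begin{lemma} \label{lm:cube}
\begin{enumerate}
\item
There are quasi-isomorphisms
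$\Omega_J \to \bigotimes_{j \in J} \Omega_j$
commuting with inclusions of subsets $J$.
\item
Restriction of scalars gives an equivalence
$\Mod \Omega_\partial \simeq \lim_{J \subsetneq [N]} \Mod \Omega_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)
Send $\xi_m$ to itself if $m$ is a power of one variable,
and to zero otherwise.
This respects \eqref{eq:cobar},
since generators in different tensor factors anticommute.
Filter by weight.
The associated graded of $\Omega_J$ is dual
to the bar complex of $\bfk[x_j \mid j \in J]$.
On both sides, therefore,
the cohomology of the associated graded
is the exterior algebra on the $\xi_{x_j}$,
and the map is the identity on these classes.

(2)
The algebra $\Omega_J$ is obtained
from the colimit of the $\Omega_{J'}$ with $J' \subsetneq J$
by freely adjoining, in order of weight,
the $\xi_m$ such that $m$ involves exactly the variables in $J$.
So $J \mapsto \underline{\Omega_J}$
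is a cofibrant diagram of dg categories \cite{Tab},
and its colimit $\underline{\Omega_\partial}$ over $J \subsetneq [N]$
is a homotopy colimit.
Modules are functors to the category of complexes,
so taking modules turns homotopy colimits into limits \cite{Toe}.
\end{proof}

\begin{proposition} \label{pr:B}
There are equivalences
\begin{align}
(\scoh U)^{\op} \simeq \perf \Omega_\partial,
\qquad
\mf(\bA^N, K, \bfW)^{\op} \simeq \perf \Omega,
\end{align}
which send the twists of $\Delta$ and $\Delta_0$
to the twists of the free modules.
The first one sends $\scoh_0 U$ onto $\langle \Omega \rangle$,
where $\Omega$ is viewed as an $\Omega_\partial$-module.
\end{proposition}

\begin{proof}
Let $C$ be the $\bfk[x_1, \ldots, x_N]$-module
spanned by the functionals $m^*$ dual to the monomials $m$,
and give $m^*$ weight $|m|$.
The $m^*$ with $x_1 \cdots x_N \nmid m$
span a submodule $C_\partial$,
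dual to $R \coloneqq \bfk[x_1, \ldots, x_N]/(x_1 \cdots x_N)$.
Set
\begin{align}
Q \coloneqq \bfk[x_0] \otimes C_\partial \otimes \Omega_\partial,
\qquad
\delta(c \otimes a) = c \otimes da + \sum_{m \ne 1} mc \otimes \xi_m a,
\end{align}
extended linearly over $\bfk[x_0]$.
The sum is finite.
By \eqref{eq:cobar} one has $\delta^2 = \bfW$,
which equals $\bfV$ on $Q$
because $x_1 \cdots x_N$ kills $C_\partial$.
Thus $Q$ is a curved module with a right action of $\Omega_\partial$,
and it defines a functor
\begin{align}
\Phi \coloneqq \Hom(-, Q) \colon (\scoh U)^{\op} \to \Mod \Omega_\partial.
\end{align}
Let $e \in \Phi(\Delta)$ be the composite
of the projection $\Delta \to \bfk[x_0]$
and the inclusion of $\bfk[x_0] \otimes 1^* \otimes 1$ in $Q$.
Both are maps of curved modules, with $\delta = 0$ on $\bfk[x_0]$.

\emph{Step 1: for any matrix factorization $X$,
both maps induce quasi-isomorphisms on $\Hom(X,-)$.}
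Consider a cycle in the kernel of
$\Hom(X, \Delta) \to \Hom(X, \bfk[x_0])$.
Its component of lowest degree in $\theta$
is killed by $\sum_i x_i \partial/\partial\theta_i$.
By exactness of the Koszul complex,
subtracting a boundary raises this lowest degree.
The degree is at most $N$, so the kernel is acyclic.

For the second map,
filter $Q$ by the total weight in $C_\partial \otimes \Omega_\partial$.
The bottom piece is $\bfk[x_0]$.
The variables $x_1, \ldots, x_N$ act by zero on the associated graded,
which is $\bfk[x_0]$ tensored with the dual
of the bar resolution of $\bfk$ over $R$.
The graded pieces of positive weight
are therefore contractible curved modules.
This suffices,
since $\Hom(X,-)$ is exact and commutes with increasing unions.

\emph{Step 2: the map $\Omega_\partial \to \Phi(\Delta)$,
$a \mapsto ea$, is a quasi-isomorphism.}
Write $\Phi(\Delta) = T \otimes \Omega_\partial$ with
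\begin{align}
T = \bfk[x_0] \otimes
\textstyle\bigwedge(\theta_1^*, \ldots, \theta_N^*) \otimes C_\partial.
\end{align}
Give $\theta_i^*$ weight $1$ and $x_0$ weight $N$,
and filter by the weight in $T$ alone.
The bottom piece is $e\Omega_\partial$.
The terms $m \otimes \xi_m$ and $x_i^{p_i-1} \theta_i$
of the differential lower this weight.
So the associated graded is the tensor product
of the complex $\Omega_\partial$ with $T$,
where the differential of $T$ comes from
the first two terms in \eqref{eq:Delta}.
This complex $T$ is the weightwise dual of
\begin{align}
R \otimes \textstyle\bigwedge(\theta_1, \ldots, \theta_N) \otimes \bfk[z],
\qquad
d\theta_i = x_i,
\quad
dz = -x_2 \cdots x_N \theta_1,
\end{align}
with $x_0$ dual to $\partial/\partial z$.
The latter is Tate's resolution of $\bfk$
over the hypersurface ring $R$ \cite[Theorem 4]{Tate}.
Hence $T$ is acyclic in positive weights.

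\emph{Step 3: the equivalences.}
The composite
\begin{align}
\Hom(X, \Delta) \xrightarrow{\Phi}
\RHom_{\Omega_\partial}(\Phi(\Delta), \Phi(X))
\xrightarrow{\text{evaluation at } e} \Phi(X)
\end{align}
is a quasi-isomorphism by Step 1,
and so is the second arrow by Step 2.
By Lemma \ref{lm:generation}(1),
$\Phi$ is fully faithful with image $\perf \Omega_\partial$.
For the second equivalence,
omit $x_0$ and use $C \otimes \Omega$ in place of $Q$.
Tate's resolution is then replaced by the Koszul resolution.

\emph{Step 4: the image of $\scoh_0 U$.}
Since $x_0$ acts injectively on $\Phi(\Delta)$,
the module $\Phi(\Delta/x_0)$ is, up to a twist,
the cokernel $\Hom(\Delta_0, C_\partial \otimes \Omega_\partial)$.
Its inclusion in $\Hom(\Delta_0, C \otimes \Omega) \simeq \Omega$
is $\Omega_\partial$-linear.
It is a quasi-isomorphism,
because by the filtration argument of Step 1
the inclusion of $\Hom(\Delta_0, \bfk)$ in either complex is one.
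\end{proof}

\subsection{} \label{sc:one variable}
Let $\Vect$ be the derived category of $\bfk$-vector spaces.
Let $\mathcal{A}_p$ be the category of diagrams
\begin{align} \label{eq:diagram}
0 = F_0 \to F_1 \to \cdots \to F_{p-1} \to F_p = 0
\end{align}
in $\Vect$, and consider the functor
\begin{align} \label{eq:cones}
\mathcal{A}_p \to \Vect^p,
\qquad
F \mapsto \bigl( \cone(F_a \to F_{a+1}) \bigr)_{a=0}^{p-1}.
\end{align}
For $p = p_i$,
this is equivalent to the forgetful functor
$\Mod_{\bG_i} \Omega_i \to \Mod_{\bG_i} \bfk$.
Indeed, by Proposition \ref{pr:B} with $N = 1$,
an $\Omega_i$-module is an exact functor $F$
from the stable category of finite graded $\bfk[x]/(x^p)$-modules
to $\Vect$,
and the forgetful functor evaluates $F$ on the twists of $\bfk$.
As is well known,
the modules $M_a = \bfk[x]/(x^{p-a})$ with $0 < a < p$
form a full strong exceptional collection in this stable category,
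and the surjections $M_a \to M_{a+1}$ identify
its endomorphism algebra with the path algebra of the $A_{p-1}$-quiver.
Put $F_a = F(M_a)$, noting that $M_0$ and $M_p$ are stably zero.
The kernels of the $p$ surjections $M_a \to M_{a+1}$
represent the $p$ twists of $\bfk$ modulo shifts,
which gives the claim.

\section{Wrapped Fukaya categories of Milnor fibers} \label{sc:wrapped}

\subsection{} \label{sc:facts}
The \emph{star} $\{ x \in \bC \mid x^p \in \bR_{\ge 0} \}$
consists of the origin and $p$ open \emph{spokes}.
We quote the following results.
In (M3) and (M4), $\bC$ has the Liouville form $r^2 d\vartheta$
and the constant polarization.

\begin{itemize}
\item[(M1)]
\emph{Microsheaves} \cite{She,NS}.
Let $(X, \lambda)$ be a stably polarized
real analytic exact symplectic manifold,
and $Z \subset X$ a closed subanalytic subset
on whose strata $\lambda$ vanishes.
There is a sheaf $\msh_Z$ of presentable stable categories on $Z$.
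It depends only on the germ along $Z \times 0$
of the stably polarized contact manifold $(X \times \bR, \lambda + dt)$.
The sheaf attached to the stabilization
$Z \times \bR \subset X \times T^*\bR$ is the pull-back of $\msh_Z$.

\item[(M2)]
\emph{Comparison} \cite[Theorem 1.4]{GPS}.
If $X$ is moreover a Weinstein manifold with skeleton $Z$,
then $\cW(X)^{\op}$ is equivalent
to the category of compact objects of $\msh_Z(Z)$.
A cocore through a smooth Lagrangian point of $Z$
corepresents the microstalk at that point.

\item[(M3)]
\emph{K\"unneth formula}
\cite[Theorem 1.4 and Section 3]{KL}, \cite[Section 5]{LNS}.
For stars $Z_1, \ldots, Z_N$,
the external product
$\msh_{Z_1} \boxtimes \cdots \boxtimes \msh_{Z_N}
\to \msh_{Z_1 \times \cdots \times Z_N}$
is an equivalence of sheaves of categories.

\item[(M4)]
\emph{Stars} \cite[Section 4]{Nad}, \cite[Proposition 4.3.13]{Kar}.
On the star with $p$ spokes,
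$\msh$ is constant with stalk $\Vect$ along each spoke,
and has stalk $\mathcal{A}_p$ at the origin.
Restriction to the spokes, numbered consecutively,
is the functor \eqref{eq:cones}.
\end{itemize}

One also gets (M4) by applying \cite[Theorem 1.4]{GPS}
to the disk with $p$ stops,
whose Fukaya category is computed in \cite{HKK}.
The references for (M3) treat general subanalytic Legendrians
in cosphere bundles, and take the product of their cones.
For stars, this product is a stabilization of $\prod_i Z_i$.
To see this, regard $\bC \times \bR$ as an open subset of $S^*\bR^2$,
and let $s_i > 0$ be the cone coordinates.
On $\{ \sum_i s_i = 1 \}$,
the substitution $y_i = \sqrt{s_i}\, x_i$ preserves the stars, and
\begin{align}
\sum_i s_i \bigl( \lambda(x_i) + dt_i \bigr)
= \sum_i \lambda(y_i) - \sum_i t_i \, ds_i
+ d \Bigl( \sum_i s_i t_i \Bigr).
\end{align}

\subsection{}
Let $\Lambda_i$ be the star with $p_i$ spokes, and set
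\begin{align}
\Lambda \coloneqq \Lambda_1 \times \cdots \times \Lambda_N,
\qquad
P \coloneqq \Lambda \cap \Uv.
\end{align}
Then $P$ is a simplicial complex
with barycentric coordinates $u_i = x_i^{p_i}$.
It is the join of the sets of $p_i$-th roots of unity.
Equip $\bC^N$ and $\Uv$ with the K\"ahler potential
\begin{align}
\phi \coloneqq \sum_{i=1}^N \log(1 + N|x_i|^2)
\end{align}
and the Liouville form $\lambda = -d^c \phi$,
whose Liouville field is the gradient of $\phi$.
A radial change of each coordinate
makes $\lambda$ the standard form on a polydisk,
so (M3) and (M4) apply to $\Lambda$.

\begin{lemma} \label{lm:skeleton}
The function $\phi|_{\Uv}$ is Morse,
and its stable manifolds are the open simplices of $P$.
The completion of a large sublevel set is a Weinstein manifold
with skeleton $P$,
isomorphic as a Liouville manifold
to the Milnor fiber with its usual structure.
\end{lemma}

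\begin{proof}
At a critical point $x$,
one has $\partial\phi = c \, d\bfW$ for some $c \in \bC$, so that
\begin{align} \label{eq:Lagrange}
c \, p_i x_i^{p_i} = \frac{N|x_i|^2}{1 + N|x_i|^2}.
\end{align}
Dividing by $p_i$ and summing gives $0 < c < N/2$,
and then \eqref{eq:Lagrange} gives $x \in P$.
In the same way, the critical points
of any convex combination of $\phi$ and $\sum_i |x_i|^2$
lie in the compact set $P$.
Hence the two potentials define isomorphic completions.

Let $\sigma$ be the open simplex containing $x$.
The Hessian of $\phi|_{\Uv}$ at $x$
is the restriction of that of $\phi - 2c \Re \bfW$,
and the decomposition
\begin{align}
T_x \Uv = \bigl( T_x\sigma \oplus \sqrt{-1}\, T_x\sigma \bigr)
\oplus \bigoplus_{i \,:\, x_i = 0} \bC
\end{align}
into the bracket and the coordinate lines is orthogonal for it.
On the $i$-th line the quadratic term is $N|v|^2$ if $p_i > 2$,
and $N|v|^2 - 2c \Re v^2$ if $p_i = 2$.
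Both are positive definite.
The Hessian is negative definite on $T_x\sigma$,
since $\log(1 + N u^{2/p})$ has negative second derivative
for $u > 0$ and $p \ge 2$.
By plurisubharmonicity it is then positive definite
on $\sqrt{-1}\, T_x\sigma$.
So $x$ is non-degenerate of index $\dim\sigma$.
By concavity it is the only critical point in $\sigma$.

Every open simplex is open in the fixed locus
of a group of isometries of $\Uv$ preserving $\phi$.
This group is generated by the rotations of order $p_i$
of the coordinates vanishing on the simplex,
and by a map $(x_i)_i \mapsto (\zeta_i^2 \bar{x}_i)_i$
with $\zeta_i^{p_i} = 1$.
Thus the gradient is tangent to all open simplices,
and since $P$ is compact, the flow preserves each of them.
The stable manifold of a critical point $x \in \sigma$
has dimension $\dim\sigma$
and contains a neighborhood of $x$ in $\sigma$,
so it is contained in $\sigma$.
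Finally, every point of $P$ lies in some stable manifold,
as its trajectory is bounded.
\end{proof}

\begin{lemma} \label{lm:slice}
The sheaf $\msh_P$ attached to $P \subset \Uv$
is the restriction to $P$
of the sheaf $\msh_\Lambda$ attached to $\Lambda \subset \bC^N$.
\end{lemma}

\begin{proof}
Up to sign, the Hamiltonian vector field of $\Im\bfW$
is the gradient of $\Re\bfW = \sum_i \Re x_i^{p_i}$.
Its flow preserves each $\Lambda_i$, hence $\Lambda$,
and is transverse to $\{ \Re\bfW = 1 \}$.
Near $P$, let $s$ be the time of flow from this hypersurface.
The Poisson bracket of $s$ and $\Im\bfW$ is $\pm 1$,
so their flows commute.
They identify a neighborhood of $P$ in $\bC^N$ symplectically
with a neighborhood of $P \times 0$ in $\Uv \times T^*\bR$,
where $s$ is the coordinate on $\bR$.
As $\Im\bfW$ vanishes on $\Lambda$,
the set $\Lambda$ corresponds to $P \times \bR$.

The two Liouville forms agree on $\Uv$,
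so they differ by $df$ with $f|_{\Uv} = 0$.
Both vanish on the lines $\{ x \} \times \bR$ for $x \in P$,
so $f$ vanishes on $P \times \bR$.
Translating $t$ by $f$ therefore identifies
the contact germs in (M1).
The stable polarizations agree by Section \ref{sc:conventions},
since $d\bfW(\partial/\partial s)$ is real.
\end{proof}

\begin{proposition} \label{pr:A}
The restriction functor $\msh_\Lambda(\Lambda) \to \msh_P(P)$
is equivalent to the restriction of scalars
$\Mod\Omega \to \Mod\Omega_\partial$.
\end{proposition}

\begin{proof}
By (M3) and (M4),
$\msh_\Lambda$ is constructible
for the product stratification of $\Lambda$.
Weighted scaling identifies $\Lambda \setminus 0$
with $P \times \bR_{>0}$ as a stratified space.
With Lemma \ref{lm:slice}, this gives
$\msh_P(P) \simeq \msh_\Lambda(\Lambda \setminus 0)$.
For $J \subset [N]$, consider the open set
\begin{align}
O_J \coloneqq \{ x \in \Lambda \mid
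x_i \ne 0 \text{ for all } i \notin J \}.
\end{align}
Each of its components is the open star of a stratum,
so the sections over it are the stalk at that stratum.
By (M4) and Section \ref{sc:one variable},
the restriction from $\Lambda_i$ to $\Lambda_i \setminus 0$
is the forgetful functor $\Mod_{\bG_i}\Omega_i \to \Mod_{\bG_i}\bfk$.
By (M3), the cube $J \mapsto \msh_\Lambda(O_J)$
is the tensor product of these $N$ arrows.
Hence \eqref{eq:tensor} and Lemma \ref{lm:cube}(1)
give equivalences of cubes
\begin{align}
\msh_\Lambda(O_J)
\simeq \Mod \bigotimes_{j \in J} \Omega_j
\simeq \Mod\Omega_J.
\end{align}
One has $O_{[N]} = \Lambda$ and $O_J \cap O_{J'} = O_{J \cap J'}$,
and the $O_J$ with $J \ne [N]$ cover $\Lambda \setminus 0$.
The sheaf property and Lemma \ref{lm:cube}(2) now give
\[
\msh_\Lambda(\Lambda \setminus 0)
\simeq \lim_{J \subsetneq [N]} \Mod\Omega_J
\simeq \Mod\Omega_\partial. \qedhere
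\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:wrapped}]
By Lemma \ref{lm:skeleton}, (M2) applies with $Z = P$.
Propositions \ref{pr:A} and \ref{pr:B} then give
\begin{align} \label{eq:chain}
\cW(\Uv)^{\op}
\xrightarrow[\sim]{\ \Psi\ } \msh_P(P)^c
\simeq \perf\Omega_\partial
\simeq (\scoh U)^{\op},
\end{align}
where the superscript $c$ denotes compact objects.
\end{proof}

\section{Compact Lagrangians} \label{sc:compact}

\subsection{}
By (M3) and (M4),
$\msh_\Lambda(\Lambda)$ is the category of diagrams in $\Vect$
on the poset $I \coloneqq \prod_i \{ 1, \ldots, p_i - 1 \}$.
Its compact objects are generated by the simple diagrams,
which have $\bfk$ at one vertex $a \in I$ and zero elsewhere.
Let $E_a \in \msh_P(P)$ be the restriction of the simple diagram at $a$.
By Proposition \ref{pr:A} and the last assertion of Proposition \ref{pr:B},
the $E_a$ split-generate the subcategory
corresponding to $\scoh_0 U$ in \eqref{eq:chain}.
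We shall realize them by Lagrangian spheres.

Let $\Sigma_a \subset P$ be the set of points such that each $x_i$
is zero or lies on one of the spokes numbered $a_i - 1$ and $a_i$.
It is a join of $N$ pairs of points, hence an $(N-1)$-sphere.
By a \emph{facet} we mean an open $(N-1)$-simplex of $P$.

\begin{lemma} \label{lm:local system}
If the microstalks of $M \in \msh_P(P)$
vanish on all facets outside $\Sigma_a$,
then $M \simeq \cL \otimes E_a$
for a local system $\cL$ of complexes on $\Sigma_a$.
\end{lemma}

\begin{proof}
A diagram \eqref{eq:diagram} in any stable category
vanishes if all its cones do.
It is concentrated at $F_b$
if and only if all cones other than those numbered $b-1$ and $b$ vanish.
At a point $x \in P$ whose vanishing coordinates are indexed by $J$,
a germ of a microsheaf is a diagram
on $\prod_{j \in J} \{ 1, \ldots, p_j - 1 \}$,
and its microstalks on the adjacent facets are the iterated cones.
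Apply the two remarks in each variable.
The germs satisfying the hypothesis are zero if $x \notin \Sigma_a$,
and are the diagrams concentrated at $(a_j)_{j \in J}$
if $x \in \Sigma_a$.
In the second case the germ of $E_a$ is a shift of the simple diagram.
So $- \otimes E_a$ maps the sheaf of local systems on $\Sigma_a$
to the sheaf of microsheaves satisfying the hypothesis,
and is an equivalence on stalks.
Both sheaves are constructible,
so it is an equivalence on global sections.
\end{proof}

\begin{lemma} \label{lm:sphere}
For each $a \in I$, there is a Lagrangian sphere $V_a \subset \Uv$
admitting an exact brane structure,
which meets the cocore of a facet $\sigma$
transversely in one point if $\sigma \subset \Sigma_a$,
and is disjoint from it otherwise.
\end{lemma}

\begin{proof}
First consider one variable.
Rotate it to a coordinate $y$ in which
the two chosen spokes are $\arg y = \pm\pi/p$,
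so that $x^p = -y^p$.
For $\epsilon > 0$, put
\begin{align}
f_\epsilon \coloneqq -y^p + p\epsilon^{p-1} y - (p-1)\epsilon^p,
\qquad
\gamma_\epsilon \coloneqq
\Bigl\{ r e^{\sqrt{-1}\vartheta} \Bigm|
r^{p-1} = \epsilon^{p-1} \frac{p \sin\vartheta}{\sin p\vartheta}, \
|\vartheta| < \frac{\pi}{p} \Bigr\}.
\end{align}
On the smooth curve $\gamma_\epsilon$,
the function $f_\epsilon$ is real and tends to $+\infty$ at both ends.
Its only critical point there is $y = \epsilon$,
which is non-degenerate with value $0$.
So $f_\epsilon = s^2$ for a global coordinate $s$ on $\gamma_\epsilon$.
As $\epsilon \to 0$,
the curve converges to the closure of the two spokes,
smoothly away from the origin.

Do this in every variable,
and let $\bfW_\epsilon$ be the sum of the resulting polynomials.
The product of the curves is a Lagrangian $\bR^N$ in $\bC^N$
on which $\bfW_\epsilon = \sum_i s_i^2$.
Its unit sphere is a Lagrangian in $\bfW_\epsilon^{-1}(1)$.
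It is exact and gradable, also for $N = 2$,
since it bounds a Lagrangian ball on which $\bfW_\epsilon$ is real.
As $\epsilon \to 0$,
these spheres converge to $\Sigma_a$, smoothly along the facets.
Near $P$, symplectic parallel transport in $\epsilon$
is an exact identification of $\bfW_\epsilon^{-1}(1)$ with $\Uv$,
which tends smoothly to the identity.
By Lemma \ref{lm:skeleton}, the cocore of $\sigma$
meets $P$ only at the critical point in $\sigma$,
and does so transversely.
So the transported sphere has the required intersections
for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:compact}]
By (M2), the microstalks of $\Psi(V_a)$
are the Floer complexes of $V_a$ with the cocores.
Since $V_a$ is compact, they are generated by intersection points.
Lemmas \ref{lm:sphere} and \ref{lm:local system} give,
after a shift of grading,
$\Psi(V_a) \simeq \cL_a \otimes E_a$
for a local system $\cL_a$ of rank one on $\Sigma_a$.

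If $N \ge 3$, then $\Sigma_a$ is simply connected
and $\cL_a$ is trivial.
If $N = 2$, then $P$ is a complete bipartite graph,
and the circles $\Sigma_a$ form a basis of $H_1(P; \bZ)$.
So the $\cL_a$ are the restrictions
of one local system $\cL$ of rank one on $P$,
and we replace $\Psi$ by $\cL^{-1} \otimes \Psi$.
In both cases $\Psi(V_a) \simeq E_a$ for all $a \in I$.
Hence the image of $\cF(\Uv)$ under \eqref{eq:chain}
contains $\scoh_0 U$.

Conversely, a closed brane has finite-dimensional Floer cohomology,
so its image lies in $\scoh_0 U$ by Lemma \ref{lm:generation}(2).
\end{proof}

\section{Stable Fukaya categories and double suspensions} \label{sc:stable}

\subsection{}
Assume that $\bfW$ is not of Calabi--Yau type,
and consider the dg $\bfk[x_0]$-algebra $B \coloneqq \Hom(\Delta, \Delta)$.
Theorem \ref{th:main} and Lemma \ref{lm:generation}(1) give
\begin{align} \label{eq:localization}
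\cS(\Uv)
\simeq \perf B / \langle B/x_0 \rangle
\simeq \perf B[x_0^{-1}].
\end{align}
The second equivalence is the localization theorem \cite{Nee},
as the twists of $B/x_0$ are compact generators
of the kernel of $\Mod B \to \Mod B[x_0^{-1}]$.

We shall also use the following elementary fact.
Let $A$ be a dg algebra graded by a group $\bG'$,
and $u \in A$ a closed central unit
whose degree $g$ is even and of infinite order.
Then setting $u = 1$ identifies $\bG'$-graded dg $A$-modules
with $\bG'/\bZ g$-graded dg $A/(u-1)$-modules.

\begin{proof}[Proof of \eqref{eq:stable}]
Take $u = x_0$.
The even part of $\bG/\bZ\chi_0$ is the character group of $H$,
and $B/(x_0-1)$ is the endomorphism algebra
of the Koszul factorization of
$\bfV_1 \coloneqq \bfW - x_1 \cdots x_N$.
Since
\begin{align}
\sum_i \frac{1}{p_i} x_i \partial_i \bfV_1 - \bfV_1
= \Bigl( 1 - \sum_i \frac{1}{p_i} \Bigr) x_1 \cdots x_N,
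\end{align}
the ideal generated by $\bfV_1$ and its derivatives
contains $x_1 \cdots x_N$, and hence every $x_i^{p_i}$.
This ideal acts null-homotopically,
so the twists of the Koszul factorization split-generate
as in Lemma \ref{lm:generation}(1).
\end{proof}

\begin{proof}[Proof of \eqref{eq:suspension}]
Here $\sum_i 1/p_i > 1$, so \eqref{eq:localization} applies.
With $q = x_0 x_1 \cdots x_n$, one has
\begin{align}
\bfV = \bfw + \bigl( \sqrt{1 - q^2/4} \; x_{n+1} \bigr)^2
+ \bigl( x_{n+2} - q x_{n+1}/2 \bigr)^2.
\end{align}
So $\bfV$ and $\bfW$ differ by a graded $\bfk[x_0]$-linear automorphism
of the degreewise completion of $S$ along $(x_1, \ldots, x_N)$,
and this automorphism preserves the module $\bfk[x_0]$.
Completion does not change the cohomology of morphism complexes,
which is finitely generated and killed by the $x_i^{p_i}$
(cf.~\cite{Orl11}).
We may therefore compute $B$ with $\bfW$ in place of $\bfV$.
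The Koszul factorization is then a tensor product, and
\begin{align}
B \simeq B_\bfw \otimes
\bfk\langle c_1, c_2 \rangle/(c_1^2+1, \ c_2^2+1, \ c_1c_2+c_2c_1)
\otimes \bfk[x_0].
\end{align}
Here $B_\bfw$ is the endomorphism algebra
of the Koszul factorization of $\bfw$,
and $c_j = \theta_{n+j} - \partial/\partial\theta_{n+j}$.

Let $\bG_\bfw \subset \bG$ be generated
by $\bZ$ and $\chi_1, \ldots, \chi_n$.
Then $\bG = \bG_\bfw \oplus (\bZ/2\bZ)^2$,
where the second summand is generated
by the degrees $\chi_{n+j} - 1$ of the closed units $c_j$.
So graded modules over the above algebra are the same as
$\bG_\bfw$-graded modules over its part in degrees $\bG_\bfw$.
This part is $B_\bfw[u]$, where
\begin{align}
u \coloneqq x_0 c_1 c_2,
\qquad
u^2 = -x_0^2,
\qquad
\deg u = -\chi_1 - \cdots - \chi_n.
\end{align}
Inverting $x_0$ amounts to inverting $u$,
whose degree has infinite order as $n \ge 1$.
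Setting $u = 1$ identifies $\cS(\Uv)$
with perfect $B_\bfw$-modules graded by
$\bG_\bfw/\bZ(\chi_1 + \cdots + \chi_n)$.
The even part of this group is the character group of $G$.
The proof of Lemma \ref{lm:generation}(1) holds for this grading,
so these modules form the category $\mf(\bA^n, G, \bfw)$.
\end{proof}

\begin{thebibliography}{LU24}

\bibitem[Buc]{Buc}
R.-O.~Buchweitz,
\emph{Maximal Cohen--Macaulay modules and Tate cohomology},
Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem[CCJ]{CCJ}
C.-H.~Cho, D.~Choa, and W.~Jeong,
\emph{Berglund--H\"ubsch mirrors of invertible curve singularities
via Floer theory}, arXiv:2410.14678.

\bibitem[Dyc]{Dyc}
T.~Dyckerhoff,
\emph{Compact generators in categories of matrix factorizations},
Duke Math. J. 159 (2011).

\bibitem[EN]{EN}
T.~Ekholm and L.~Ng,
\emph{Legendrian contact homology in the boundary
of a subcritical Weinstein 4-manifold},
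J. Differential Geom. 101 (2015).

\bibitem[FU]{FU}
M.~Futaki and K.~Ueda,
\emph{Homological mirror symmetry for Brieskorn--Pham singularities},
Selecta Math. (N.S.) 17 (2011).

\bibitem[Gam]{Gam}
B.~Gammage,
\emph{Mirror symmetry for Berglund--H\"ubsch Milnor fibers},
arXiv:2010.15570.

\bibitem[GGV]{GGV}
S.~Ganatra, Y.~Gao, and S.~Venkatesh,
\emph{Rabinowitz Fukaya categories and the categorical
formal punctured neighborhood of infinity}, arXiv:2212.14863.

\bibitem[GPS]{GPS}
S.~Ganatra, J.~Pardon, and V.~Shende,
\emph{Microlocal Morse theory of wrapped Fukaya categories},
Ann. of Math. (2) 199 (2024).

\bibitem[GS]{GS}
B.~Gammage and V.~Shende,
\emph{Mirror symmetry for very affine hypersurfaces},
Acta Math. 229 (2022).

\bibitem[Hab]{Hab}
M.~Habermann,
\emph{Homological mirror symmetry for invertible polynomials
in two variables}, Quantum Topol. 13 (2022).

\bibitem[HKK]{HKK}
F.~Haiden, L.~Katzarkov, and M.~Kontsevich,
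\emph{Flat surfaces and stability structures},
Publ. Math. Inst. Hautes \'Etudes Sci. 126 (2017).

\bibitem[KaL]{KaL}
D.~Karabas and S.~Lee,
\emph{The wrapped Fukaya category of plumbings}, arXiv:2405.10783.

\bibitem[Kar]{Kar}
D.~Karabas,
\emph{Microlocal sheaves on pinwheels}, arXiv:1810.09021.

\bibitem[KL]{KL}
C.~Kuo and W.~Li,
\emph{Duality and kernels in microlocal geometry}, arXiv:2405.15211.

\bibitem[LNS]{LNS}
W.~Li, D.~Nadler, and V.~Shende,
\emph{Microsheaf composition of Lagrangian correspondences},
arXiv:2511.19814.

\bibitem[LU21]{LU21}
Y.~Lekili and K.~Ueda,
\emph{Homological mirror symmetry for Milnor fibers
of simple singularities}, Algebr. Geom. 8 (2021).

\bibitem[LU22]{LU22}
Y.~Lekili and K.~Ueda,
\emph{Homological mirror symmetry for Milnor fibers
via moduli of $A_\infty$-structures}, J. Topol. 15 (2022).

\bibitem[LU24]{LU24}
Y.~Lekili and K.~Ueda,
\emph{Rabinowitz Fukaya categories as cluster categories},
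arXiv:2406.15915.

\bibitem[Nad]{Nad}
D.~Nadler,
\emph{Wrapped microlocal sheaves on pairs of pants}, arXiv:1604.00114.

\bibitem[Nee]{Nee}
A.~Neeman,
\emph{The connection between the $K$-theory localization theorem
of Thomason, Trobaugh and Yao and the smashing subcategories
of Bousfield and Ravenel},
Ann. Sci. \'Ecole Norm. Sup. (4) 25 (1992).

\bibitem[NS]{NS}
D.~Nadler and V.~Shende,
\emph{Sheaf quantization in Weinstein symplectic manifolds},
arXiv:2007.10154.

\bibitem[Orl04]{Orl04}
D.~Orlov,
\emph{Triangulated categories of singularities
and D-branes in Landau--Ginzburg models},
Proc. Steklov Inst. Math. 246 (2004).

\bibitem[Orl11]{Orl11}
D.~Orlov,
\emph{Formal completions and idempotent completions
of triangulated categories of singularities}, Adv. Math. 226 (2011).

\bibitem[Pha]{Pham}
F.~Pham,
\emph{Formules de Picard--Lefschetz g\'en\'eralis\'ees
et ramification des int\'egrales},
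Bull. Soc. Math. France 93 (1965).

\bibitem[Pos]{Pos}
L.~Positselski,
\emph{Two kinds of derived categories, Koszul duality,
and comodule-contramodule correspondence},
Mem. Amer. Math. Soc. 212 (2011).

\bibitem[Sei]{Sei}
P.~Seidel,
\emph{Fukaya categories and Picard--Lefschetz theory},
Eur. Math. Soc., 2008.

\bibitem[She]{She}
V.~Shende,
\emph{Microlocal category for Weinstein manifolds via the h-principle},
Publ. Res. Inst. Math. Sci. 57 (2021).

\bibitem[Tab]{Tab}
G.~Tabuada,
\emph{Une structure de cat\'egorie de mod\`eles de Quillen
sur la cat\'egorie des dg-cat\'egories},
C. R. Math. Acad. Sci. Paris 340 (2005).

\bibitem[Tat]{Tate}
J.~Tate,
\emph{Homology of Noetherian rings and local rings},
Illinois J. Math. 1 (1957).

\bibitem[To\"e]{Toe}
B.~To\"en,
\emph{The homotopy theory of dg-categories and derived Morita theory},
Invent. Math. 167 (2007).

\bibitem[Tu]{Tu}
J.~Tu,
\emph{Matrix factorizations via Koszul duality},
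Compos. Math. 150 (2014).

\end{thebibliography}

\end{document}
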